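\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\Hol}{Hol}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
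\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\bdry}{{\BR_0^N}}
\newcommand{\uhs}{{\BR_+^N}}
\newcommand{\ws}{{\BR^N}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\numberwithin{equation}{section}

\begin{document}

\title[Korteweg model with free boundary condition]
{Compressible fluid model of Korteweg type with free boundary condition:
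a short proof of $\CR$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saito's theorem (2017) that the resolvent problem of the
Navier--Stokes--Korteweg system on the half-space, with free boundary condition,
has $\CR$-bounded solution operators. A slip problem is solved by reflection.
The free boundary condition then becomes one scalar equation, whose symbol is
controlled by completing a square. The proof needs no characteristic roots and no
kernel estimates, and it covers all positive viscosity and capillary coefficients,
including those excluded in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem}
For $N\ge2$ write $x=(x',x_N)\in\BR^{N-1}\times\BR$, and put
$\uhs=\{x_N>0\}$, $\bdry=\{x_N=0\}$, and $\Bn=(0,\dots,0,-1)^{\mathsf T}$.
We study the resolvent problem
\begin{equation}\label{eq:main}
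\left\{\begin{aligned}
\la\rho+\di\Bu&=d &&\text{in $\uhs$,}\\
\la\Bu-\Di\{\BT(\rho,\Bu)-\ga\rho\BI\}&=\Bf &&\text{in $\uhs$,}\\
\{\BT(\rho,\Bu)-\ga\rho\BI\}\Bn&=\Bg &&\text{on $\bdry$,}\\
\Bn\cdot\nabla\rho&=h &&\text{on $\bdry$}
\end{aligned}\right.
\end{equation}
for a density $\rho$ and a velocity $\Bu=(u_1,\dots,u_N)^{\mathsf T}$. The stress tensor is
\[
\BT(\rho,\Bu)=(T_{jk})=\mu\BD(\Bu)+(\nu-\mu)\di\Bu\,\BI+\ka\De\rho\,\BI,
\qquad \BD(\Bu)=(\pa_ju_k+\pa_ku_j),
\]
and its row-wise divergence is $\Di\BT=\mu\De\Bu+\nu\nabla\di\Bu+\ka\De\nabla\rho$.
The coefficients $\mu,\nu,\ka>0$ and $\ga\in\BR$ are constant, and $\la$ belongs to
\[
\Si_{\si,\de}=\{\la\in\BC\mid|\arg\la|<\pi-\si,\ |\la|>\de\}
\qquad(0<\si<\pi/2,\ \de\ge0).
\]
This is the model problem, with the reference density scaled to one, for the motion
with a free surface of the capillary fluid of Dunn and Serrin \cite{DS85}.
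Its derivation can be found in \cite{Saito1}.

We briefly review earlier work. Strong solutions of the nonlinear system were
constructed by Danchin and Desjardins \cite{DD01} in the whole space and by Kotschote
\cite{Kotschote08} under the non-slip condition. Slip conditions are treated by Inna
and Saito \cite{IS23}.

For the free boundary condition, Saito \cite{Saito1} obtained $\CR$-bounded solution
operators of \eqref{eq:main} under the assumption
\begin{equation}\label{eq:cond}
\eta:=\left(\frac{\mu+\nu}{2\ka}\right)^2-\frac1\ka\neq0,\qquad \ka\neq\mu\nu .
\end{equation}
He expands the solution in three exponentials, which are distinct by \eqref{eq:cond},
and inverts a Lopatinskii matrix. Its determinant is handled by an energy argument and
asymptotic expansions, and the terms of the resulting formulas by kernel estimates in
the manner of Shibata and Shimizu \cite{SS12}. He expected that \eqref{eq:cond} could
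be removed \cite[Remark 3.3]{Saito1}, and for the non-slip problem he later treated
all positive coefficients by distinguishing five cases \cite{Saito2}. Maryani and
Murata \cite{MM24,MM25} added surface tension and passed to general domains. They rely
on the theorem of \cite{Saito1} and keep its restriction on the coefficients.
For the Stokes system, Kajiwara \cite{Kajiwara} simplified the method of \cite{SS12},
still working with explicit solution formulas.

We prove the theorems of \cite{Saito1} by a shorter route, on which \eqref{eq:cond}
does not appear.

\subsection{Main results}
Function spaces are complex, and are taken over $\uhs$ unless another domain is shown.
The norm of a tuple is the sum of the norms of its components. We write $\CL(X,Y)$ for
the bounded operators from $X$ to $Y$, and $\Hol$ for holomorphic functions.

\begin{defi}[$\CR$-boundedness]
Let $r_1,r_2,\dots$ be the Rademacher functions and $1\le q<\infty$. The $\CR$-bound
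$\CR_{\CL(X,Y)}(\CT)$ of a set $\CT\subset\CL(X,Y)$ is the least $C\in[0,\infty]$ with
\[
\Big\|\sum_{l=1}^Mr_lT_lf_l\Big\|_{L_q(0,1;Y)}\le C\Big\|\sum_{l=1}^Mr_lf_l\Big\|_{L_q(0,1;X)}
\]
for all $M$, $T_l\in\CT$, and $f_l\in X$. If it is finite, $\CT$ is called $\CR$-bounded.
\end{defi}

\begin{rema}\label{rema:R}
Finiteness does not depend on the exponent, and we use the exponent $q$ of the
underlying Lebesgue space. The $\CR$-bound is subadditive under sums and
submultiplicative under compositions, and $\{zI\mid z\in\BC,\ |z|\le1\}$ has
$\CR$-bound at most $2$. See \cite[Section 3]{DHP03} or \cite[Section 2]{KW04}.
\end{rema}

Solutions are sought in $Z_q=W_q^3\times(W_q^2)^N$, for data
$\BF=(d,\Bf,\Bg,h)$ in $X_q=W_q^1\times L_q^N\times(W_q^1)^N\times W_q^2$.
Following \cite{Saito1}, we put
\begin{align*}
\CF_\la\BF&=(d,\Bf,\nabla\Bg,\la^{1/2}\Bg,\nabla^2h,\la^{1/2}\nabla h,\la h)
\in\FX_q:=W_q^1\times L_q^{2N^2+3N+1},\\
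\CS_\la\rho&=(\nabla^3\rho,\la^{1/2}\nabla^2\rho,\la\rho)\in\FA_q:=L_q^{N^3+N^2}\times W_q^1,\\
\CT_\la\Bu&=(\nabla^2\Bu,\la^{1/2}\nabla\Bu,\la\Bu)\in\FB_q:=L_q^{N^3+N^2+N}.
\end{align*}
The numbers $s_\pm=(\mu+\nu)/(2\ka)\pm\sqrt\eta$ are either both positive or complex
conjugates with positive real part. Let $\si^w=|\arg s_\pm|\in[0,\pi/2)$.

The following are Theorems 1.3 and 1.5 of \cite{Saito1} without the assumption
\eqref{eq:cond}.

\begin{theo}[Case $\ga=0$]\label{theo1}
Let $\mu,\nu,\ka>0$. There is an angle $\si_*\in(\si^w,\pi/2)$, depending only on
$\mu,\nu,\ka$, with the following properties for all $q\in(1,\infty)$, $\de>0$, and
$\si\in(\si_*,\pi/2)$.
\begin{enumerate}[$(1)$]
\item There are
\[
\CA_0\in\Hol(\Si_{\si,\de},\CL(\FX_q,W_q^3)),\qquad
\CB_0\in\Hol(\Si_{\si,\de},\CL(\FX_q,(W_q^2)^N))
\]
such that $(\CA_0(\la)\CF_\la\BF,\CB_0(\la)\CF_\la\BF)$ is the unique solution in $Z_q$
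of \eqref{eq:main} with $\ga=0$, for each $\la\in\Si_{\si,\de}$ and $\BF\in X_q$.
\item For $n=0,1$,
\begin{align*}
\CR_{\CL(\FX_q,\FA_q)}\big(\{(\la\pa_\la)^n(\CS_\la\CA_0(\la))\mid\la\in\Si_{\si,\de}\}\big)&\le c(\de,\si),\\
\CR_{\CL(\FX_q,\FB_q)}\big(\{(\la\pa_\la)^n(\CT_\la\CB_0(\la))\mid\la\in\Si_{\si,\de}\}\big)&\le c(\de,\si),
\end{align*}
where the constant $c(\de,\si)$ depends only on $N,q,\de,\si,\mu,\nu,\ka$.
\end{enumerate}
\end{theo}

\begin{theo}[Case $\ga\in\BR$]\label{theo2}
Let $\mu,\nu,\ka>0$, $\ga\in\BR$, $q\in(1,\infty)$, and $\si\in(\si_*,\pi/2)$. Put
$c_0=c(1/2,\si)$ and $\la_0=\max\{1,(24c_0\ga)^2\}$.
\begin{enumerate}[$(1)$]
\item There are
\[
\CA\in\Hol(\Si_{\si,\la_0},\CL(\FX_q,W_q^3)),\qquad
\CB\in\Hol(\Si_{\si,\la_0},\CL(\FX_q,(W_q^2)^N))
\]
such that $(\CA(\la)\CF_\la\BF,\CB(\la)\CF_\la\BF)$ is the unique solution in $Z_q$ of
\eqref{eq:main}, for each $\la\in\Si_{\si,\la_0}$ and $\BF\in X_q$.
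\item For $n=0,1$,
\begin{align*}
\CR_{\CL(\FX_q,\FA_q)}\big(\{(\la\pa_\la)^n(\CS_\la\CA(\la))\mid\la\in\Si_{\si,\la_0}\}\big)&\le4c_0,\\
\CR_{\CL(\FX_q,\FB_q)}\big(\{(\la\pa_\la)^n(\CT_\la\CB(\la))\mid\la\in\Si_{\si,\la_0}\}\big)&\le4c_0.
\end{align*}
\end{enumerate}
\end{theo}

The idea is to prescribe the normal velocity $u_N=a$ instead of the normal stress.
This slip problem reduces to the whole space by reflection, and it supplies all the
estimates of the solution. It remains to choose $a$ so that the normal stress is
correct. This amounts to dividing by one scalar symbol $\Fm(\xi',\la)$, and we show that
\begin{equation}\label{eq:key}
\Re\Fm(\xi',\la)\ge\frac{2\mu\nu}{\mu+\nu}\,|\xi'|\qquad(\Re\la\ge0,\ \xi'\neq0).
\end{equation}
Besides Remark \ref{rema:R} and basic facts on Sobolev spaces, we quote only Mikhlin's
theorem and Khinchine's inequality.

\begin{rema}
Several of the devices are known. The reflection is classical, and for the Korteweg
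system it is used in \cite[Subsection 2.4]{Saito2} to remove $d$ and $\Bf$. Reduction
to a boundary symbol is a standard method; for incompressible flows see, for example,
\cite{BKP13,PS16}. Identity \eqref{eq:jump} is a form of Volevich's trick, and the
combination of a potential wave with a shear wave in Lemma \ref{lemm:stress} goes back
to Rayleigh's work on surface waves. The whole space computation and the perturbation
argument of Section \ref{sec:proof2} are essentially those of \cite{Saito1}. What we
add is the scalar reduction of \eqref{eq:main}, a formula for $\Fm$ that does not
involve characteristic roots, and the inequality \eqref{eq:key}.
\end{rema}

Section \ref{sec:whole} treats the whole space. Section \ref{sec:half} solves the slip
problem and computes $\Fm$, and Section \ref{sec:symbol} shows that $\Fm$ is invertible.
Theorems \ref{theo1} and \ref{theo2} are proved in Sections \ref{sec:proof1} and
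\ref{sec:proof2}.

\section{Whole space problem}\label{sec:whole}
Fix $q\in(1,\infty)$ and $\si\in(\si^w,\pi/2)$. The following convention turns
$\CR$-bounds into ordinary estimates.

\medskip\noindent\textbf{Convention.}
Let $\la_1,\dots,\la_M\in\Si_{\si,0}$ be arbitrary. In estimates, each function $v$
stands for an $M$-tuple $(v^{(1)},\dots,v^{(M)})$, and every operation is performed
entry by entry, with $\la=\la_l$ in the $l$th entry. On $\ws$ or $\uhs$ we put
\[
\|v\|=\Big\|\Big(\sum_{l=1}^M|v^{(l)}|^2\Big)^{1/2}\Big\|_{L_q},\qquad
\|v\|_k=\sum_{|\al|\le k}\|\la^{(k-|\al|)/2}\pa^\al v\|.
\]
Constants $C$ may depend on $N,q,\si,\mu,\nu,\ka$ and on the symbols involved, but
\emph{never on $M$ or $\la_1,\dots,\la_M$}. Since the entries do not interact,
identities, existence, and uniqueness need only be checked for a single
$\la\in\Si_{\si,0}$.
\medskip

The goal of this section is to solve in $\ws$ the equations
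\begin{equation}\label{eq:int}
\la\rho+\di\Bu=d,\qquad \la\Bu-\Di\BT(\rho,\Bu)=\Bf .
\end{equation}

\begin{theo}\label{theo:whole}
For $d\in W_q^1(\ws)$ and $\Bf\in L_q(\ws)^N$, the system \eqref{eq:int} has a unique
solution in $Z_q(\ws)$, and $\|(\nabla\rho,\Bu)\|_2\le C\|(\nabla d,\Bf)\|$.
\end{theo}

A \emph{symbol of order $s$} is a function $p(\xi,\la)$ on
$(\ws\times\overline{\Si_{\si,0}})\setminus\{(0,0)\}$ which is continuous together with
all its $\xi$-derivatives and satisfies $p(t\xi,t^2\la)=t^sp(\xi,\la)$ for $t>0$.
\emph{Tangential symbols} are defined in the same way with $\xi'\in\BR^{N-1}$ in place
of $\xi$. Orders add under products, and the reciprocal of a symbol without zeros is a
symbol. By homogeneity and the compactness of $\{|\la|^{1/2}+|\xi|=1\}$,
\begin{equation}\label{eq:symb}
|\pa_\xi^\al p(\xi,\la)|\le C_\al(|\la|^{1/2}+|\xi|)^{s-|\al|}.
\end{equation}
The corresponding Fourier multiplier is written $p(D)$, or $p(D')$ in the tangential
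case. For fixed $\la\neq0$ it acts continuously on tempered distributions, by
\eqref{eq:symb}.

\begin{lemm}\label{lemm:mult}
\begin{enumerate}[$(1)$]
\item If $p$ is a symbol of order $-k$, $k=0,1,2$, then $\|p(D)v\|_k\le C\|v\|$ on $\ws$.
\item If $p$ is a tangential symbol of order $0$, then $\|p(D')v\|\le C\|v\|$ on $\uhs$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use Mikhlin's theorem for Hilbert spaces \cite[Theorem 6.1.6]{BL76}: a smooth
function $m:\BR^n\setminus\{0\}\to\CL(\ell_2)$ with
$|\xi|^{|\al|}\|\pa^\al m(\xi)\|_{\CL(\ell_2)}\le K$ for $|\al|\le n$ is a Fourier
multiplier on $L_q(\BR^n;\ell_2)$ of norm at most $C_{n,q}K$. If $p$ has order $0$, the
diagonal operator with entries $p(\xi,\la_1),\dots,p(\xi,\la_M),0,0,\dots$ satisfies
this hypothesis by \eqref{eq:symb}, with $K$ independent of $M$ and the $\la_l$.
For (1), apply this to $\la^{(k-|\al|)/2}(i\xi)^\al p$, $|\al|\le k$. For (2), apply it
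in $x'$ and integrate in $x_N$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{theo:whole}$]
Put
\begin{equation}\label{eq:PQ}
Q=(\mu+\nu)\la+\ka|\xi|^2,\qquad
P=\la^2+|\xi|^2Q=(\la+\ka s_+|\xi|^2)(\la+\ka s_-|\xi|^2).
\end{equation}
As $\si>\si^w$, the symbol $P$ has no zeros, and neither has $\la+\mu|\xi|^2$.
Substituting $\di\Bu=d-\la\rho$ into the second equation of \eqref{eq:int} and into its
divergence, we get
\begin{equation}\label{eq:tri}
\begin{aligned}
P(D)\rho&=(\la-(\mu+\nu)\De)d-\di\Bf,\\
(\la-\mu\De)\Bu&=\Bf+\nu\nabla d-(\nu\la-\ka\De)\nabla\rho .
\end{aligned}
\end{equation}
Conversely, \eqref{eq:tri} implies $(\la-\mu\De)(\la\rho+\di\Bu-d)=0$ and hence
\eqref{eq:int}. Thus there is exactly one tempered solution. The first line of
\eqref{eq:tri} expresses $\nabla\rho$ through symbols of order $-2$ applied to
$(\nabla d,\Bf)$, so Lemma \ref{lemm:mult} bounds $\|\nabla\rho\|_2$. The second line
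then bounds $\|\Bu\|_2$. Finally, $\rho=\la^{-1}(d-\di\Bu)\in L_q(\ws)$.
\end{proof}

\section{A half-space problem with slip boundary condition}\label{sec:half}
From now on $j$ ranges over $1,\dots,N-1$. For $\ga=0$, the problem \eqref{eq:main}
consists of \eqref{eq:int} in $\uhs$ and the boundary conditions $T_{jN}=-g_j$,
$\pa_N\rho=-h$, and $T_{NN}=-g_N$. Changing the last one, we consider
\begin{equation}\label{eq:slip}
\text{\eqref{eq:int} in $\uhs$,}\qquad
T_{jN}=-g_j,\quad\pa_N\rho=-h,\quad u_N=a\quad\text{on $\bdry$.}
\end{equation}
Here $T_{jN}=\mu(\pa_ju_N+\pa_Nu_j)$. We abbreviate
\[
[\BF]=\|(\nabla d,\Bf)\|+\|\Bg\|_1+\|h\|_2 .
\]

\begin{theo}\label{theo:slip}
For $\BF\in X_q$ and $a\in W_q^2$, the problem \eqref{eq:slip} has a unique solution in
$Z_q$, and $\|(\nabla\rho,\Bu)\|_2\le C([\BF]+\|a\|_2)$.
\end{theo}

\subsection{Solution by reflection}
A hat denotes the Fourier transform in $x'$, and $\CF_{\xi'}^{-1}$ is its inverse. Let
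\[
\De'=\sum_j\pa_j^2,\qquad R_\la=(\la-\mu\De)^{-1}\ \text{on $\ws$},\qquad
\om=(|\xi'|^2+\la/\mu)^{1/2}.
\]
Then $\om$ is a tangential symbol of order $1$ with $\Re\om>0$.

\begin{lemm}\label{lemm:lift}
Let $p$ be a tangential symbol of order $-1$. There is a linear operator $L_p$, mapping
$W_q^k$ into $W_q^{k+1}$ for $k=1,2$, such that $\|L_pg\|_{k+1}\le C\|g\|_k$ and
\[
L_pg=p(D')g,\qquad\pa_NL_pg=-(\om p)(D')g\qquad\text{on $\bdry$.}
\]
\end{lemm}

\begin{proof}
By density and the continuity of traces, we may assume that $g$ is the restriction of
a Schwartz function. Put
\[
L_pg=\CF_{\xi'}^{-1}[p\,e^{-\om x_N}\wh g(\xi',0)]\ \text{ on $\uhs$},\qquad
V=\CF_{\xi'}^{-1}[\om\,e^{-\om|x_N|}\wh g(\xi',0)]\ \text{ on $\ws$}.
\]
The boundary identities are clear. Let the superscripts $e$ and $o$ denote even and odd
extension in $x_N$, and let $\de_0$ be the Dirac measure. Then
\begin{equation}\label{eq:jump}
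2g(x',0)\de_0(x_N)=\pa_N(g^o)-(\pa_Ng)^e .
\end{equation}
The Fourier transform of $\om e^{-\om|x_N|}$ in $x_N$ is
$2(\la+\mu|\xi'|^2)/(\la+\mu|\xi|^2)$. So $V$ is obtained by applying
$(\la-\mu\De')R_\la$ to \eqref{eq:jump}:
\[
V=\la^{1/2}\pa_NR_\la(\la^{1/2}g)^o-\mu\sum_j\pa_j\pa_NR_\la(\pa_jg)^o
-(\la-\mu\De')R_\la(\pa_Ng)^e .
\]
Hence $\|V\|\le C\|g\|_1$ by Lemma \ref{lemm:mult} (1). For $|\al|\le2$, the function
$\la^{(2-|\al|)/2}\pa^\al L_pg$ arises from $V|_{\uhs}$ through the tangential symbol
$\la^{(2-|\al|)/2}(i\xi')^{\al'}(-\om)^{\al_N}p/\om$, which has order $0$. Lemma
\ref{lemm:mult} (2) therefore gives the case $k=1$.

The operator $L_p$ commutes with $\la^{1/2}$ and $\pa_j$, and
$\pa_N^2L_pg=(\la/\mu-\De')L_pg$. Consequently
\[
\|L_pg\|_3\le C\Big(\|L_p(\la^{1/2}g)\|_2+\sum_j\|L_p\pa_jg\|_2\Big)\le C\|g\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{theo:slip}$]
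By Lemma \ref{lemm:lift}, the functions
\[
\rho^0=L_{1/\om}h,\qquad u_j^0=L_{1/\om}(\mu^{-1}g_j+\pa_ja),\qquad u_N^0=a
\]
satisfy the boundary conditions in \eqref{eq:slip}, and
$\|(\nabla\rho^0,\Bu^0)\|_2\le C([\BF]+\|a\|_2)$. Subtracting them from the unknowns
changes $\|(\nabla d,\Bf)\|$ by at most $C\|(\nabla\rho^0,\Bu^0)\|_2$. We may thus
assume $g_j=h=a=0$.

Extend $d$ and $f_j$ evenly and $f_N$ oddly, and apply Theorem \ref{theo:whole}. The
equations \eqref{eq:int} are invariant under the reflection in $\bdry$. By uniqueness,
$\rho$ and $u_j$ are even and $u_N$ is odd. Then $T_{jN}$, $\pa_N\rho$, and $u_N$ are odd
elements of $W_q^1(\ws)$, so their traces vanish. This proves existence and the estimate.

If $(\rho,\Bu)\in Z_q$ solves \eqref{eq:slip} with zero data, then $u_N$, $\pa_Nu_j$, and
$\pa_N\rho$ vanish on $\bdry$. Its extension with the above parities therefore lies in
$Z_q(\ws)$. It solves \eqref{eq:int} with zero data, and so vanishes by Theorem
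\ref{theo:whole}.
\end{proof}

\subsection{Representation formula of the normal stress}
With $P$ and $Q$ from \eqref{eq:PQ}, put
\begin{equation}\label{eq:m}
b=\la+2\mu|\xi'|^2,\qquad\tau=\frac1\pi\int_\BR\frac QP\,d\xi_N,\qquad
\Fm=\frac{b^2\tau-4\mu^2|\xi'|^2\om}{\la}\quad(\la\neq0).
\end{equation}
Since $Q/P$ has order $-2$, \eqref{eq:symb} and dominated convergence show that $\tau$
is a tangential symbol of order $-1$. Thus $\la\Fm$ is a tangential symbol of order $3$.

\begin{lemm}\label{lemm:stress}
The solution of \eqref{eq:slip} with $\BF=0$ and $a\in W_q^2$ satisfies
$T_{NN}=-\Fm(D')a$ on $\bdry$.
\end{lemm}

\begin{proof}
Fix $\la$. By Theorem \ref{theo:slip}, both sides depend continuously on $a\in W_q^2$
as tempered distributions on $\BR^{N-1}$. Schwartz functions with compactly supported
Fourier transform are dense in $W_q^2(\ws)$, so we may assume
$\wh a(\cdot,0)\in C_0^\infty(\BR^{N-1})$. We work at a fixed frequency $\xi'$, where
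$\nabla=(i\xi',\pa_N)$ and $\De=\pa_N^2-|\xi'|^2$, and exhibit two solutions of
\eqref{eq:int} on $x_N>0$ with $d=0$ and $\Bf=0$.

\emph{A potential wave.} Let
\[
\psi(x_N)=\frac1\pi\int_\BR\frac{e^{ix_N\xi_N}}{P}\,d\xi_N,\qquad
\ph=((\mu+\nu)\la-\ka\De)\psi=\frac1\pi\int_\BR e^{ix_N\xi_N}\frac QP\,d\xi_N .
\]
For $x_N\ge0$, the path of integration can be replaced by a closed contour in the open
upper half-plane, and one contour serves for all $\xi'$ in a given compact set. Hence
$\psi$ and $\ph$ are smooth in $(\xi',x_N)\in\BR^{N-1}\times[0,\infty)$, and all their
derivatives decay exponentially in $x_N$, locally uniformly in $\xi'$. On the whole line
both functions are even, $\psi$ is $C^2$, and $\la^2\psi-\De\ph=2\de_0$ by \eqref{eq:PQ}.
It follows that
\[
\pa_N\psi(0)=0,\qquad\pa_N\ph(0+)=-1,\qquad\ph(0)=\tau,\qquad
\De\ph=\la^2\psi\quad(x_N>0).
\]
Take $(\rho,\Bu)=(-\la\psi,\nabla\ph)$ on $x_N>0$. Then $\la\rho+\di\Bu=0$ and
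$\ka\De\rho=\la\ph-(\mu+\nu)\De\ph$, whence
\[
\BT=2\mu\nabla^2\ph+(\la\ph-2\mu\De\ph)\BI,\qquad\Di\BT=\la\Bu .
\]
At $x_N=0$ we find
\[
u_N=-1,\qquad\pa_N\rho=0,\qquad T_{jN}=-2\mu i\xi_j,\qquad T_{NN}=b\tau .
\]

\emph{A shear wave.} The field $\Bv=(i\xi'\om,-|\xi'|^2)e^{-\om x_N}$ satisfies
$\di\Bv=0$ and $\la\Bv=\mu\De\Bv$. So $(\rho,\Bu)=(0,\Bv)$ is a second solution, and at
$x_N=0$ it has
\[
u_N=-|\xi'|^2,\qquad\pa_N\rho=0,\qquad T_{jN}=-i\xi_jb,\qquad T_{NN}=2\mu|\xi'|^2\om .
\]

The combination $\la^{-1}\{2\mu(0,\Bv)-b(-\la\psi,\nabla\ph)\}$ therefore has $u_N=1$,
$\pa_N\rho=0$, $T_{jN}=0$, and $T_{NN}=-\Fm$ at $x_N=0$. Multiplying it by
$\wh a(\xi',0)$ and applying $\CF_{\xi'}^{-1}$, we obtain a smooth, rapidly decreasing
solution of \eqref{eq:slip}. By uniqueness it is the solution in the statement.
\end{proof}

\section{Analysis of the boundary symbol}\label{sec:symbol}

\begin{lemm}\label{lemm:symbol}
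For every $\si\in(\si^w,\pi/2)$, the function $\Fm$ extends to $\la=0$ as a tangential
symbol of order $1$, and \eqref{eq:key} holds. There is $\si_*\in(\si^w,\pi/2)$, depending
only on $\mu,\nu,\ka$, such that $1/\Fm$ is a tangential symbol of order $-1$ whenever
$\si\in(\si_*,\pi/2)$.
\end{lemm}

\begin{proof}
\textbf{Step 1: regularity.} Let $A=|\xi'|>0$. We insert
\[
\frac QP=\frac1{|\xi|^2}-\frac{\la^2}{|\xi|^2P},\qquad
\frac1\pi\int_\BR\frac{d\xi_N}{|\xi|^2}=\frac1A,\qquad
\om=A+\frac{\la}{\mu(A+\om)}
\]
into \eqref{eq:m} and obtain
\begin{equation}\label{eq:m2}
\Fm=\frac{4\mu A\om}{A+\om}
+\frac1\pi\int_\BR\Big(\la-\frac{\la b^2}{P}\Big)\frac{d\xi_N}{|\xi|^2}.
\end{equation}
The right side and all its $\xi'$-derivatives are continuous for $\xi'\neq0$ and
$\la\in\overline{\Si_{\si,0}}$, including $\la=0$, where the value is $2\mu A$. The
points with $\la\neq0$ are covered by \eqref{eq:m}. Thus $\Fm$ is a tangential symbol of
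order $1$, and \eqref{eq:key} holds at $\la=0$.

\textbf{Step 2: proof of \eqref{eq:key}.} Let $A>0$, $\Re\la\ge0$, and $\la\neq0$. Write
\[
P=\la(\la+z),\qquad z=(\mu+\nu)|\xi|^2+\frac{\ka|\xi|^4}{\la},\qquad\te=\frac b{\la+z}.
\]
From $(\la+z)|\te|^2=b\bar\te$ and $b=\la+2\mu A^2$ we get
\[
\la-\frac{\la b^2}P=\la-b\te=\la|1-\te|^2+z|\te|^2-4\mu A^2\Re\te .
\]
The real part of this is at least
\[
(\mu+\nu)|\xi|^2|\te|^2-4\mu A^2|\te|\ge-\frac{4\mu^2A^4}{(\mu+\nu)|\xi|^2}.
\]
Moreover $|\om|\ge A$, so that
\[
\Re\frac\om{A+\om}=\frac12+\frac{|\om|^2-A^2}{2|A+\om|^2}\ge\frac12 .
\]
As $\pi^{-1}\int_\BR|\xi|^{-4}\,d\xi_N=1/(2A^3)$, formula \eqref{eq:m2} yields
\[
\Re\Fm\ge2\mu A-\frac{2\mu^2A}{\mu+\nu}=\frac{2\mu\nu}{\mu+\nu}A .
\]

\textbf{Step 3: the angle.} The function $\Fm(0,\la)=\la\tau(0,\la)$ is holomorphic in
$\la$. By homogeneity it equals $\tau(0,1)\la^{1/2}$ for $\la>0$, and hence on the whole
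sector. Here $\tau(0,1)>0$, because its integrand is positive. Together with
\eqref{eq:key}, this shows that $\Fm$ has no zeros with $\Re\la\ge0$.

Now fix $\si_1\in(\si^w,\pi/2)$. The zeros of $\Fm$ with $\la\in\overline{\Si_{\si_1,0}}$
and $|\la|^{1/2}+|\xi'|=1$ form a compact set on which $\Re\la<0$. Hence there is
$\si_*\in(\si_1,\pi/2)$ such that all of them satisfy $|\arg\la|>\pi-\si_*$. By
homogeneity, $\Fm$ has no zeros with $\la\in\overline{\Si_{\si_*,0}}$. Since $\Fm$ is a
function of $|\xi'|$, $\la$, $\mu$, $\nu$, $\ka$ alone, $\si_*$ depends only on
$\mu,\nu,\ka$.
\end{proof}

\begin{rema}
The following comparison is not needed for the proof. In terms of the roots
$t_{1,2}=(|\xi'|^2+s_\pm\la)^{1/2}$, the residue theorem gives
\[
\tau=\frac{t_1^2+t_1t_2+t_2^2-|\xi'|^2}{t_1t_2(t_1+t_2)}.
\]
The Lopatinskii matrix $\mathbf L$ of \cite[Section 3]{Saito1} therefore satisfies
$\mu^2\det\mathbf L=\la t_1t_2(t_2^2-t_1^2)\Fm$. Its degeneration at $\la=0$ and at
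$\eta=0$ comes entirely from the factor in front of $\Fm$.
\end{rema}

\section{Proof of Theorem \ref{theo1}}\label{sec:proof1}
Throughout this section $\ga=0$ and $\si\in(\si_*,\pi/2)$.

\subsection{Unique solvability}

\begin{prop}\label{prop:main}
For $\la\in\Si_{\si,0}$ and $\BF\in X_q$, the problem \eqref{eq:main} has a unique
solution in $Z_q$. In the sense of the Convention, $\|(\nabla\rho,\Bu)\|_2\le C[\BF]$.
\end{prop}

\begin{proof}
Let $(\rho^1,\Bu^1)$ solve \eqref{eq:slip} with data $\BF$ and $a=0$, and put
\[
G=g_N+T_{NN}(\rho^1,\Bu^1)\in W_q^1,\qquad a=L_{1/\Fm}G .
\]
By Theorem \ref{theo:slip} and Lemmas \ref{lemm:lift} and \ref{lemm:symbol},
$\|a\|_2\le C\|G\|_1\le C[\BF]$. Hence the solution $(\rho,\Bu)$ of \eqref{eq:slip} with
data $\BF$ and this $a$ obeys the stated estimate. By linearity and Lemma
\ref{lemm:stress},
\[
T_{NN}(\rho,\Bu)=T_{NN}(\rho^1,\Bu^1)-\Fm(D')a=T_{NN}(\rho^1,\Bu^1)-G=-g_N
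\quad\text{on $\bdry$,}
\]
so it solves \eqref{eq:main}.

A solution of \eqref{eq:main} with $\BF=0$ solves \eqref{eq:slip} with $\BF=0$ and
$a=u_N$. Lemma \ref{lemm:stress} gives $\Fm(D')u_N=0$ on $\bdry$, and so $u_N=0$ there.
The solution then vanishes by Theorem \ref{theo:slip}.
\end{proof}

\subsection{$\CR$-bounded solution operator families}
It remains to restate Proposition \ref{prop:main} in the form of Theorem \ref{theo1}.

\textbf{Step 1: holomorphy.} Let $X_q^0\subset X_q$ be the closed subspace of all
$(0,0,\Bg,h)$ for which $\Bg$ and $h$ vanish on $\bdry$. The left sides of \eqref{eq:main}
define a bounded operator $Z_q\to X_q/X_q^0$. It is affine in $\la$ and, by Proposition
\ref{prop:main}, bijective for $\la\in\Si_{\si,0}$. Its inverse is therefore holomorphic,
and so is the solution operator $\CU(\la)\in\CL(X_q,Z_q)$.

\textbf{Step 2: a left inverse of $\CF_\la$.} For $k=0,1,2$, let $E_k$ extend a function
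on $\uhs$ to $\ws$ by
\[
E_kv(x)=3(-1)^kv(x',-x_N)-2(-2)^kv(x',-2x_N)\qquad(x_N<0).
\]
Clearly $\|E_kv\|\le C\|v\|$. Neither $E_0$ nor $E_1$ creates a jump across $\bdry$, so
$\pa^\al E_0v=E_{\al_N}\pa^\al v$ for $v\in W_q^{|\al|}$ and $|\al|\le2$. Thus, for
$\BF\in X_q$, the identity $E_0=R_\la(\la-\mu\De)E_0$ gives on $\uhs$
\begin{align*}
\Bg&=\la^{1/2}R_\la E_0(\la^{1/2}\Bg)-\mu\sum_{|\al|=1}\pa^\al R_\la E_{\al_N}(\pa^\al\Bg),\\
h&=R_\la E_0(\la h)-\mu\sum_{|\al|=1}R_\la E_{2\al_N}(\pa^{2\al}h).
\end{align*}
The functions in parentheses are components of $\CF_\la\BF$. Given any
$\BU=(d,\Bf,\dots)\in\FX_q$, replace them by the corresponding components of $\BU$. The
right sides then define $\Bg$ and $h$, and we put $\CE(\la)\BU=(d,\Bf,\Bg,h)$. The operator
$\CE(\la)\in\CL(\FX_q,X_q)$ is holomorphic, because $R_\la\in\CL(L_q(\ws),W_q^2(\ws))$ is.
By construction and by Lemma \ref{lemm:mult} (1),
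\[
\CE(\la)\CF_\la=I,\qquad[\CE(\la)\BU]\le C(\|\BU\|+\|\nabla d\|).
\]
Assertion (1) of the theorem now holds with $(\CA_0(\la),\CB_0(\la))=\CU(\la)\CE(\la)$.
These operators do not depend on $\si$ or $\de$.

\textbf{Step 3: the case $n=0$.} Let $\la_1,\dots,\la_M\in\Si_{\si,\de}$ and
$(\rho,\Bu)=\CU(\la)\CE(\la)\BU$. From $\la\rho=d-\di\Bu$ we have
$\|\la\rho\|\le\|d\|+\de^{-1/2}\|\Bu\|_2$. Proposition \ref{prop:main} and Step 2 thus give
\begin{equation}\label{eq:square}
\|\la\rho\|+\|(\nabla\rho,\Bu)\|_2\le C(1+\de^{-1/2})(\|\BU\|+\|\nabla d\|).
\end{equation}
The left side controls every function that enters the norm of
$(\CS_\la\rho,\CT_\la\Bu)$ in $\FA_q\times\FB_q$. The right side consists of those that
enter the norm of $\BU$ in $\FX_q$. By Khinchine's inequality and Fubini's theorem,
\[
C_q^{-1}\|v\|\le\Big\|\sum_{l=1}^Mr_lv^{(l)}\Big\|_{L_q(0,1;L_q)}\le C_q\|v\| .
\]
So \eqref{eq:square} is assertion (2) for $n=0$.

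\textbf{Step 4: the case $n=1$.} This is the usual argument with Cauchy's formula
(cf.\ \cite[Section 2]{KW04}). Put $\si'=(\si+\si_*)/2$ and $\ep=\frac12\sin(\si-\si')$.
For $\la\in\Si_{\si,\de}$, the closed disc with centre $\la$ and radius $\ep|\la|$ lies in
$\Si_{\si',\de/2}$. If $H(\la)$ denotes $\CS_\la\CA_0(\la)$ or $\CT_\la\CB_0(\la)$, then
\[
\la\pa_\la H(\la)=\frac1{2\pi\ep}\int_0^{2\pi}e^{-it}H\big(\la(1+\ep e^{it})\big)\,dt .
\]
By Minkowski's inequality, the $\CR$-bound of $\la\pa_\la H$ over $\Si_{\si,\de}$ is at most
$\ep^{-1}$ times that of $H$ over $\Si_{\si',\de/2}$. The latter is bounded by Step 3,
applied with $\si'$ and $\de/2$. Theorem \ref{theo1} is proved.\qed

\section{Proof of Theorem \ref{theo2}}\label{sec:proof2}
We treat $\ga$ as a perturbation, as in \cite[Section 6]{Saito1}. All $\CR$-bounds in this
section are taken over $\la\in\Si_{\si,\la_0}\subset\Si_{\si,1/2}$. Put
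\[
\CG\rho=(0,-\ga\nabla\rho,\ga\rho\Bn,0),\qquad
\CK(\la)=\CF_\la\CG\CA_0(\la)\in\CL(\FX_q,\FX_q).
\]
A pair $(\rho,\Bu)\in Z_q$ solves \eqref{eq:main} if and only if it solves the problem
with $\ga=0$ and data $\BF+\CG\rho$.

For $w\in W_q^1$ let $J_1w=(0,-\nabla w,\nabla(w\Bn),0,0,0,0)$ and
$J_2w=(0,0,0,w\Bn,0,0,0)$. These operators $W_q^1\to\FX_q$ have norms at most $2$ and $1$,
and
\[
\CK(\la)=\ga(\la^{-1}J_1+\la^{-1/2}J_2)\,\la\CA_0(\la).
\]
The operator $\la\CA_0(\la):\FX_q\to W_q^1$ is the last component of $\CS_\la\CA_0(\la)$.
By Theorem \ref{theo1}, Remark \ref{rema:R}, and the product rule, both $\CK$ and
$\la\pa_\la\CK$ have $\CR$-bound at most $12c_0|\ga|\la_0^{-1/2}\le1/2$. The Neumann series
shows that $W(\la)=(I-\CK(\la))^{-1}$ exists, is holomorphic, and has $\CR$-bound at most
$2$. The same bound holds for $\la\pa_\la W=W(\la\pa_\la\CK)W$. Therefore
\[
\CA(\la)=\CA_0(\la)W(\la),\qquad\CB(\la)=\CB_0(\la)W(\la)
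\]
are holomorphic and satisfy assertion (2).

Given $\BF\in X_q$, let $\BU=W(\la)\CF_\la\BF$ and
$(\rho,\Bu)=(\CA_0(\la)\BU,\CB_0(\la)\BU)$. Then
$\BU=\CF_\la\BF+\CK(\la)\BU=\CF_\la(\BF+\CG\rho)$, so $(\rho,\Bu)$ solves \eqref{eq:main} by
Theorem \ref{theo1}.

Finally, suppose that $(\rho,\Bu)\in Z_q$ solves \eqref{eq:main} with $\BF=0$, and put
$\BU=\CF_\la\CG\rho$. The uniqueness in Theorem \ref{theo1} gives
$(\rho,\Bu)=(\CA_0(\la)\BU,\CB_0(\la)\BU)$. Hence $\BU=\CK(\la)\BU$, which forces $\BU=0$
and $(\rho,\Bu)=0$. Theorem \ref{theo2} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om.
\newblock {\em Interpolation Spaces. An Introduction}.
\newblock Springer, Berlin, 1976.

\bibitem{BKP13}
D.~Bothe, M.~K\"ohne, and J.~Pr\"uss.
\newblock On a class of energy preserving boundary conditions for incompressible {N}ewtonian flows.
\newblock {\em SIAM J. Math. Anal.}, 45(6):3768--3822, 2013. arXiv:1207.0707.

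\bibitem{DD01}
R.~Danchin and B.~Desjardins.
\newblock Existence of solutions for compressible fluid models of {K}orteweg type.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 18(1):97--133, 2001.

\bibitem{DHP03}
R.~Denk, M.~Hieber, and J.~Pr\"uss.
\newblock $\mathcal R$-boundedness, {F}ourier multipliers and problems of elliptic and parabolic type.
\newblock {\em Mem. Amer. Math. Soc.}, 166(788), 2003.

\bibitem{DS85}
J.~E. Dunn and J.~Serrin.
\newblock On the thermomechanics of interstitial working.
\newblock {\em Arch. Rational Mech. Anal.}, 88(2):95--133, 1985.

\bibitem{IS23}
S.~Inna and H.~Saito.
\newblock Local solvability for a compressible fluid model of {K}orteweg type on general domains.
\newblock {\em Mathematics}, 11(10):2368, 2023.

\bibitem{Kajiwara}
N.~Kajiwara.
\newblock Maximal $L_p$-$L_q$ regularity for the {S}tokes equations with various boundary conditions in the half space.
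\newblock arXiv:2201.05306, 2022.

\bibitem{Kotschote08}
M.~Kotschote.
\newblock Strong solutions for a compressible fluid model of {K}orteweg type.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 25(4):679--696, 2008.

\bibitem{KW04}
P.~C. Kunstmann and L.~Weis.
\newblock Maximal $L_p$-regularity for parabolic equations, {F}ourier multiplier theorems and $H^\infty$-functional calculus.
\newblock In {\em Functional Analytic Methods for Evolution Equations}, Lecture Notes in Math. 1855, pages 65--311. Springer, Berlin, 2004.

\bibitem{MM24}
S.~Maryani and M.~Murata.
\newblock $\mathcal R$-bounded operator families arising from a compressible fluid model of {K}orteweg type with surface tension in the half-space.
\newblock arXiv:2409.08457, 2024.

\bibitem{MM25}
S.~Maryani and M.~Murata.
\newblock On the $\mathcal R$-boundedness of solution operators for a compressible fluid model of {K}orteweg type in general domains.
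\newblock arXiv:2503.05352, 2025.

\bibitem{PS16}
J.~Pr\"uss and G.~Simonett.
\newblock {\em Moving Interfaces and Quasilinear Parabolic Evolution Equations}.
\newblock Birkh\"auser, Cham, 2016.

\bibitem{Saito1}
H.~Saito.
\newblock Compressible fluid model of {K}orteweg type with free boundary condition: model problem.
\newblock {\em Funkcial. Ekvac.}, 62(3):337--386, 2019. Statement numbers refer to arXiv:1705.00603 (2017).

\bibitem{Saito2}
H.~Saito.
\newblock Existence of $\mathcal R$-bounded solution operator families for a compressible fluid model of {K}orteweg type on the half-space.
\newblock arXiv:1901.06461, 2019.

\bibitem{SS12}
Y.~Shibata and S.~Shimizu.
\newblock On the maximal $L_p$-$L_q$ regularity of the {S}tokes problem with first order boundary condition; model problems.
\newblock {\em J. Math. Soc. Japan}, 64(2):561--626, 2012.

\end{thebibliography}

\end{document}
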